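\documentclass[runningheads,a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\QED}{\hspace*{\fill}$\Box$}
\newcommand{\T}{{\cal T}}
\newcommand{\K}{{\cal K}}
\newcommand{\M}{{\cal M}}
\newcommand{\Con}{{\sf Con}}
\newcommand{\est}{{\sf est}}
\newcommand{\down}{{\downarrow}}
\newcommand{\R}{\mathrel{R}}
\newcommand{\Ri}{\mathrel{R_i}}
\newcommand{\Rz}{\mathrel{R_0}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{A Short Proof of $P$-Interpolation in Local Theory Extensions,
with Applications to the Description Logics ${\cal EL}, {\cal EL}^+$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A short proof of $P$-interpolation in local theory extensions}
\institute{}
\maketitle

\begin{abstract}
Peuter, Sofronie-Stokkermans and Thunert showed that $P$-interpolation
passes from a convex theory to certain of its local extensions. We
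replace their inductive transformation of clause sets by the inspection
of one model. Their proof uses two conditions which are missing from the
statement; we make them explicit and show that the statement fails
without either. For their main application, semilattices with monotone
operators, we give a direct proof which needs no locality, convexity or
interpolation result for the base theory. It yields
$\sqsubseteq$-interpolation for ${\cal EL}$ and ${\cal EL}^+$.
\end{abstract}

\section{Introduction}

This paper is concerned with the existence of intermediate terms. Fix a
theory $\T$ and a set $P$ of binary predicate symbols. The
$P$-interpolation problem is the following:

\smallskip\noindent
Suppose that $A\wedge B\models_\T a\R b$, where $A$ and $B$ are
conjunctions of ground atoms, $a$ is a constant of $A$, $b$ is a constant
of $B$, and $R\in P$. Is there a term $t$ over the symbols shared by $A$
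and $B$ for which $A\wedge B\models_\T a\R t\wedge t\R b$?

\smallskip\noindent
Yorsh and Musuvathi \cite{YM} used such terms, with equality as $R$, to
compute interpolants in combinations of theories. Sofronie-Stokkermans
\cite{SS08} used them in local theory extensions, to split axiom instances
which mix symbols of $A$ and $B$. Semantic criteria for such separations,
aimed at interpolating formulae, are studied in \cite{TW,SS18}. For
${\cal EL}$ with safe role inclusions, Fortin, Konev and Wolter
\cite[Theorem~4]{FKW} obtained intermediate concepts by means of
simulations.

Peuter, Sofronie-Stokkermans and Thunert \cite[Theorem~8]{PST} gave a
general transfer theorem: $P$-interpolation is inherited by a class of
local extensions of a convex theory. Their proof adapts
\cite[Proposition~5.7]{SS08} and is the only one we know. It rests on a
simultaneous induction for two statements about sets of Horn clauses. In
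each step, an inner iteration finds a clause whose premises are entailed,
the clause is replaced, and the old and new sets are compared. The
application to semilattices with operators \cite[Theorem~11]{PST} needs in
addition an analysis of ordered resolution, a locality criterion for
non-linear clauses, and an embedding theorem for partial algebras.

We start instead from the set of \emph{all} atoms which follow from
$A\wedge B$ and lie in the language of $A$ or in that of $B$. This set
already contains every atom a separation could produce, so no clause set
has to be transformed. Our contributions are:
\begin{itemize}
\item A short proof of the transfer theorem, including the computability
of intermediate terms (Theorem~\ref{main}). From the earlier proof we keep
one idea, due to \cite{SS08}: a mixed instance is split at a term
$f(t_1,\dots,t_n)$.
\item A correction of its statement. The proof in \cite{PST} uses two
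conditions which the theorem does not list. We assume the same two, and
show that the printed statement is false without either
(Examples~\ref{ex-eq} and~\ref{ex-mix}).
\item A proof from first principles of the theorem on semilattices with
operators, exactly as stated in \cite{PST} (Theorem~\ref{slo}).
\end{itemize}
{\em Structure of the paper:}\/ Sections~\ref{prelim} and~\ref{local} give
the definitions and prove the two standard facts we need.
Section~\ref{p-int} contains the transfer theorem and the counterexamples.
Section~\ref{semilattices} treats semilattices and Section~\ref{el}
description logics. We conclude in Section~\ref{conclusions}.

\section{Preliminaries}
\label{prelim}

Throughout, $\T_0$ is a first-order theory with signature
$\Pi_0=(\Sigma_0,{\sf Pred})$, and $\T=\T_0\cup\K$, where $\K$ is a set of
universally closed clauses for new function symbols $\Sigma_1$. Ground
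terms may contain additional constants, and equations $u\approx v$ count
as atoms. In statements about computability, the signature and $\K$ are
assumed to be effectively given.

An \emph{extension term} is a ground term whose head is in $\Sigma_1$. If
we regard each extension term as a new constant, every ground formula
becomes a ground formula of the base theory. A \emph{base model} is a
model of $\T_0$ with values for all constants, including these. We write
$\Gamma\models_0\phi$ if $\phi$ holds in all base models of $\Gamma$.
Clearly $\Gamma\models_0\phi$ implies $\Gamma\models_\T\phi$.

\subsection{Convexity}

A theory is \emph{convex} if a conjunction of ground atoms entails a
finite non-empty disjunction of ground atoms only when it entails one of
the disjuncts.

\begin{lem}\label{generic}
Let $\T_0$ be convex and let $\Delta$ be a set of ground atoms with
$\Delta\not\models_0\phi_0$ for some ground atom $\phi_0$. Then there is a
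base model in which a ground atom $\phi$ is true if and only if
$\Delta\models_0\phi$.
\end{lem}
{\em Proof:} Otherwise $\Delta\cup\{\neg\phi\mid\Delta\not\models_0\phi\}$
has no base model. By compactness, a finite part of $\Delta$ entails a
disjunction $\phi_0\vee\dots\vee\phi_m$ of atoms, none of which follows
from $\Delta$. This contradicts convexity. \QED

\subsection{Shared symbols, $R$-interpolation}

We use the notion of $\Theta_\K$-sharing from \cite{PST}. Let
\emph{linked} be the least equivalence relation on $\Sigma_1$ which
relates any two symbols occurring in the same clause of $\K$. For a ground
formula $A$, let $U_A$ be the set of ground terms built from $\Sigma_0$,
the constants of $A$, and the symbols linked to a $\Sigma_1$-symbol of
$A$. Given $A$ and $B$, we call $U_A$ and $U_B$ the two \emph{sides}.
\begin{itemize}
\item A term is \emph{shared} if it lies in $U_A\cap U_B$, and \emph{pure}
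if it lies in $U_A\cup U_B$. A function symbol is shared if it is allowed
on both sides.
\item An atom is \emph{pure} if one side contains all its arguments.
\item Two terms \emph{lie on opposite sides} if one is in $U_A$ and the
other is in $U_B$. (Either of them may be shared.)
\end{itemize}
Both sides are closed under subterms.

\begin{definition}
Let $R$ be a binary symbol in ${\sf Pred}\cup\{\approx\}$. The theory $\T$
is \emph{$R$-interpolating} if, for all conjunctions of ground atoms $A,B$
and all constants $a$ of $A$ and $b$ of $B$ with
$A\wedge B\models_\T a\R b$, there is a shared term $t$ with
$A\wedge B\models_\T a\R t\wedge t\R b$. We call $t$ an \emph{intermediate
term}. The theory is \emph{$P$-interpolating} if it is $R$-interpolating
for all $R\in P$.
\end{definition}
The definition applies to $\T_0$ by taking $\Sigma_1$ and $\K$ empty.

\section{Local Theory Extensions}
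\label{local}

For a set $G$ of ground clauses, $\est(G)$ is the set of extension terms
occurring in $G$, at any depth. For a set $E$ of ground terms, $\K[E]$ is
the set of instances of $\K$ in which every term with head in $\Sigma_1$
belongs to $E$. Let $\Psi$ map each finite set of ground terms to a finite
superset. The extension $\T_0\subseteq\T$ is \emph{$\Psi$-local} if, for
every finite set $G$ of ground clauses,
\[
\T\cup G\text{ has a model}\quad\text{iff}\quad
\T_0\cup\K[\Psi(\est(G))]\cup G\text{ has a model}.
\]
It is \emph{local} if $\Psi$ can be taken to be the identity.

Let $\Con$ be the set of congruence axioms
$\bigwedge_i x_i\approx y_i\rightarrow f(\bar x)\approx f(\bar y)$ for
$f\in\Sigma_1$. The next lemma is Ackermann's reduction \cite{Ack}.

\begin{lem}\label{ack}
Let $E$ be a set of extension terms containing the extension subterms of
its members, and $F$ a set of ground clauses with $\est(F)\subseteq E$.
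Then $\T_0\cup F$ has a model if and only if $F\cup\Con[E]$ has a base
model.
\end{lem}
{\em Proof:} A model gives a base model by evaluating the extension terms.
Conversely, given a base model, let $f\in\Sigma_1$ map the values of
$\bar u$ to the value of the constant $f(\bar u)$ whenever
$f(\bar u)\in E$, and define $f$ arbitrarily elsewhere. By $\Con[E]$ this
is well defined, and all terms in $F$ keep their values. \QED

\section{$R$-interpolation in local theory extensions}
\label{p-int}

The axioms considered in \cite{SS08,PST} come in pairs
\begin{equation}\label{form}
\left\{\begin{array}{l}
\bigwedge_{i=1}^n x_i\Ri s_i\ \rightarrow\ f(\bar x)\Rz g(\bar y)\\[1ex]
\bigwedge_{i=1}^n x_i\Ri y_i\ \rightarrow\ f(\bar x)\Rz f(\bar y).
\end{array}\right.
\end{equation}
Here $\bar x,\bar y$ are distinct variables, $f,g\in\Sigma_1$,
$R_1,\dots,R_n\in P$, and $R_0$ is transitive in all models of $\T_0$.
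Each $s_i$ is a variable from $\bar y$, or a symbol $h_i\in\Sigma_1$
applied to variables from $\bar y$. The assumptions are:
\begin{description}
\item[A1:] $\T_0$ is convex and $P$-interpolating.
\item[A2:] Ground satisfiability is decidable for $\T_0$.
\item[A3:] $\K$ is a union of pairs of the form~(\ref{form}).
\item[A4:] The extension $\T_0\subseteq\T$ is $\Psi$-local.
\item[A5:] $\T_0$ is $\approx$-interpolating.
\item[A6:] If $A$ and $B$ are \emph{flat} (all arguments of extension
terms are constants), then all extension terms in $\Psi(\est(A\wedge B))$
are pure.
\end{description}
Theorem~8 of \cite{PST} lists {\bf A1}--{\bf A4}, together with the
computability of intermediate terms in $\T_0$. Its proof also uses the
last two assumptions. It uses {\bf A5} when it applies Proposition~7 of
that paper to congruence axioms, since the proposition requires the
predicates in all premises to be in $P$. It uses {\bf A6} when it divides
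the definitions of the terms generated by $\Psi$ into an $A$-part $D_A$
and a $B$-part $D_B$. Section~\ref{needed} shows that neither can be
omitted. Note that {\bf A5} follows from {\bf A1} if $P$ contains
$\approx$ or a partial order, and that {\bf A6} holds if $\Psi$ is the
identity.

\subsection{The transfer theorem}

Given $A$ and $B$, call a ground atom $\phi$ \emph{entailed} if
$A\wedge B\models_\T\phi$, and put
\[
\Delta=\{\phi\mid\phi\text{ is a pure entailed atom}\}.
\]
Every atom $\phi$ with $\Delta\models_0\phi$ is entailed.

\begin{lem}\label{split}
Assume that $\T_0$ is $R$-interpolating. If $u,v$ lie on opposite sides
and $\Delta\models_0 u\R v$, then $u\R t$ and $t\R v$ are entailed for
some shared term $t$.
\end{lem}
{\em Proof:} By symmetry let $u\in U_A$ and $v\in U_B$. By compactness,
$\Delta_A\wedge\Delta_B\models_0 u\R v$ for finite sets
$\Delta_A,\Delta_B\subseteq\Delta$ of atoms over $U_A$ and $U_B$
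respectively. Apply $R$-interpolation in $\T_0$ to
$\Delta_A\wedge p\approx u$ and $\Delta_B\wedge q\approx v$, with new
constants $p,q$. Their common constants, including the extension terms
regarded as constants, are shared terms. Hence the intermediate term $t$
for $p\R q$ is shared. Substituting $u,v$ for $p,q$ gives
$\Delta\models_0 u\R t\wedge t\R v$. \QED

\begin{thm}\label{main}
Under assumptions {\bf A1} and {\bf A3}--{\bf A6}, the theory $\T$ is
$P$-interpolating. If {\bf A2} also holds, intermediate terms can be
computed.
\end{thm}
{\em Proof:} Let $A\wedge B\models_\T a\R b$ with $R\in P$. We may assume
that $A$ and $B$ are flat: naming arguments by new constants, different
ones in $A$ and in $B$, changes neither the shared terms nor the
consequences in the old symbols.

By Lemma~\ref{split} it suffices to show that $\Delta\models_0 a\R b$.
Suppose not, and let $\M$ be the base model which Lemma~\ref{generic}
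gives for $\Delta$. It satisfies $G=A\wedge B\wedge\neg(a\R b)$. Let $E$
be the set of all pure extension terms. We claim that $\M$ satisfies
$\K[E]\cup\Con[E]$.

A congruence axiom, paired with itself, has the shape~(\ref{form}) with
$\approx$ for all relations. The second clause in~(\ref{form}), paired
with itself, also has this shape. So every clause to be checked has the
form
\[
\textstyle\bigwedge_i u_i\Ri w_i\ \rightarrow\ f(\bar u)\Rz g(\bar v),
\]
where $f(\bar u)$ and $g(\bar v)$ are pure, $w_i=s_i[\bar v/\bar y]$ and
$R_i\in P\cup\{\approx\}$. Suppose its premises hold in $\M$. Then
$\Delta\models_0 u_i\Ri w_i$ for all $i$, so the conclusion is entailed.
If the conclusion is pure, it belongs to $\Delta$ and holds in $\M$.

Otherwise $f(\bar u)$ and $g(\bar v)$ lie on opposite sides. Since $f$,
$g$ and the $h_i$ are linked, $f$ is shared and each $w_i$ lies on the
side of $g(\bar v)$. By {\bf A1}, {\bf A5} and Lemma~\ref{split}, there
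are shared terms $t_i$ such that $u_i\Ri t_i$ and $t_i\Ri w_i$ are
entailed. By the second and the first clause of the pair, respectively,
\begin{equation}\label{two}
f(\bar u)\Rz f(\bar t)\qquad\text{and}\qquad f(\bar t)\Rz g(\bar v)
\end{equation}
are entailed. These atoms are pure because $f(\bar t)$ is shared, so they
hold in $\M$. By transitivity so does the conclusion. This proves the
claim.

By Lemma~\ref{ack}, $\T_0\cup\K[E]\cup G$ has a model. By {\bf A6},
$\K[\Psi(\est(G))]\subseteq\K[E]$. So by locality $\T\cup G$ has a model,
which contradicts $A\wedge B\models_\T a\R b$.

To compute an intermediate term, enumerate the pairs $(t,H)$ of a shared
term $t$ and a finite set $H$ of ground instances of $\K$, until
$A\wedge B\wedge H\models_{\T_0}a\R t\wedge t\R b$. This test is decidable
by {\bf A2} and Lemma~\ref{ack}. Any $t$ which passes it is intermediate.
An intermediate term exists, and by locality it passes for some $H$. \QED

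\begin{remark}
The hierarchical procedure of \cite{PST} can be read off the same proof.
Suppose that $\K$ is finite and that $\Psi$ and the intermediate terms of
$\T_0$ are computable. Let $E_0$ consist of the extension terms in
$\Psi(\est(G))$ and their extension subterms, and let
$H=\K[E_0]\cup\Con[E_0]$. Start with the set $D\subseteq\Delta$ of atoms
of $A\wedge B$. As long as $D\not\models_0 a\R b$, the model which
Lemma~\ref{generic} gives for $D$ violates a clause of $H$, by
Lemma~\ref{ack} and locality. Thus the premises of this clause follow from
$D$ and its conclusion does not. Add the conclusion to $D$ if it is pure.
Otherwise add the atoms~(\ref{two}), computing the $t_i$ from $D$ as in
Lemma~\ref{split}. After at most $|H|$ rounds $D\models_0 a\R b$, and one
more interpolation in $\T_0$ gives $t$.
\end{remark}

\begin{remark}
The proof also covers conjunctions of literals. If $A\wedge B$ is
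$\T$-consistent, an atom negated in it is not entailed and hence is false
in $\M$; if it is inconsistent, any shared term is intermediate.

The definition of $R$-interpolation in \cite{PST} presupposes convexity
with respect to $R$. This holds for $\T$. Indeed, suppose a conjunction of
atoms $\Gamma$ entails none of the atoms $\phi_1,\dots,\phi_m$ in $\T$.
Apply Lemma~\ref{generic} to the set of all ground atoms it entails. The
resulting base model satisfies $\Gamma\wedge\bigwedge_j\neg\phi_j$ and all
ground instances of the Horn clauses $\K\cup\Con$. By Lemma~\ref{ack} and
locality, $\Gamma\wedge\bigwedge_j\neg\phi_j$ is $\T$-consistent.
\end{remark}

\subsection{Assumptions A5 and A6 cannot be omitted}
\label{needed}

Both examples satisfy all the hypotheses printed in
\cite[Theorem~8]{PST}. Their base theories are given by finitely many
function-free Horn clauses, so they are convex and satisfy {\bf A2}. We
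use the following observation. If each edge of a path from $a$ to $b$
comes from an atom of $A$ or of $B$, then the first constant on the path
which occurs in $B$ also occurs in $A$.

\begin{example}[all assumptions except A5]\label{ex-eq}
Let $\T_0$ say that $\sim$ is an equivalence relation, that
$S(x,z)\rightarrow x\sim z$, and that
$S(x,z)\wedge S(y,z)\rightarrow x\approx y$. A conjunction of atoms
entails $a\sim b$ exactly when its atoms connect $a$ to $b$. (For
necessity, interpret $\sim$ and $S$ as equality on the set of connected
components.) So $\T_0$ is $P$-interpolating for $P=\{\sim\}$. Add a unary
symbol $h$ with $\K=\emptyset$; this extension is local. Let
\[
A=S(a',c)\wedge a\approx h(a'),\qquad B=S(b',c)\wedge b\approx h(b').
\]
Then $a'\approx b'$ is entailed, and hence so is $a\sim b$. Consider the
model on $\{0,1,2\}$ with $\sim$-classes $\{0,1\}$ and $\{2\}$,
$S=\{(1,0)\}$, $h(0)=0$, $h(1)=h(2)=2$, $c=0$, $a'=b'=1$ and $a=b=2$. It
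satisfies $A\wedge B$, but every shared term $h^k(c)$ has value
$0\not\sim 2$. So there is no intermediate term. \QED
\end{example}

\begin{example}[all assumptions except A6]\label{ex-mix}
Let $\T_0$ be the theory of a partial order $\leq$ with converse $\geq$,
and let $P=\{\approx,\leq,\geq\}$. Entailment is given by directed paths,
so $\T_0$ is $P$-interpolating. Let $\K$ consist of
\begin{align*}
x_1\approx y_1\wedge x_2\approx y_1&\rightarrow f(x_1,x_2)\leq g(y_1,y_2),\\
x_1\approx y_2\wedge x_2\approx y_2&\rightarrow h(x_1,x_2)\geq g(y_1,y_2),
\end{align*}
and their partners in~(\ref{form}), which follow from reflexivity. Thus
$\K$ says that
\begin{equation}\label{fgh}
f(x,x)\leq g(x,y)\leq h(y,y).
\end{equation}
Let $\Psi(T)$ add to $T$ the terms $f(u,v),g(u,v),h(u,v)$ for all
arguments $u,v$ of terms in $T$. The extension is $\Psi$-local. To see
this, take a model of $\T_0\cup\K[\Psi(\est(G))]\cup G$, and let $X$ be
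the set of values of arguments of terms in $\est(G)$. Then (\ref{fgh})
holds for $x,y\in X$. Adjoin a new least and a new greatest element. Keep
$f,g,h$ on $X^2$. Outside $X^2$, let $f$ take the least value, let $h$
take the greatest, and put $g(x,y)=f(x,x)$. Now (\ref{fgh}) holds
everywhere and $G$ is still true. Let
\[
A=(a\approx f(a,a)\wedge c\approx c),\qquad
B=(b\approx h(b,b)\wedge c\approx c).
\]
Then $a\leq g(a,b)\leq b$ is entailed. On the chain $0<1<2$ put $a=b=1$,
$c=0$,
\[
f(x,y)=g(x,y)=\begin{cases}1&\text{if }x=1\\0&\text{otherwise,}\end{cases}
\qquad
h(x,y)=\begin{cases}1&\text{if }y=1\\2&\text{otherwise.}\end{cases}
\]
This is a model of (\ref{fgh}) and $A\wedge B$. The set $\{0,2\}$ contains
$c$ and is closed under $f,g,h$. So no shared term has a value between $a$
and $b$. \QED
\end{example}

\section{Example: Semilattices with monotone operators}
\label{semilattices}

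Let ${\sf SLat}$ be the theory of semilattices with operation $\sqcap$,
where $x\leq y$ means $x\sqcap y\approx x$. Let $\Sigma$ be a set of unary
function symbols, and let ${\sf Mon}_\Sigma$ state that they are monotone.
Let $\K$ be any set of axioms of the forms
\begin{equation}\label{ri}
f(x)\leq g(x)\qquad\text{and}\qquad y\leq g(x)\rightarrow f(y)\leq h(x)
\end{equation}
with $f,g,h\in\Sigma$. For monotone $f$, the second is equivalent to
$f(g(x))\leq h(x)$.

Here we can write down a model of the whole theory, so the assumptions of
Theorem~\ref{main} need not be verified. We order the pure terms as in
J\'onsson's amalgamation of posets and lattices \cite{Jon}; see \cite{Lip}
for amalgamation with added monotone operations. The operators are defined
as in the canonical models for ${\cal EL}$ \cite{BBL}.

\begin{thm}\label{slo}
The theory $\T={\sf SLat}\cup{\sf Mon}_\Sigma\cup\K$ is
$\leq$-interpolating.
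\end{thm}
{\em Proof:} Let $A\wedge B\models_\T a\leq b$ and $U=U_A\cup U_B$. Let
$\preceq$ be the preorder on $U$ generated by the pairs $(u,v)$ for which
$u\leq v$ is pure and entailed. If $u\preceq v$, then $u\leq v$ is
entailed. Moreover:
\begin{enumerate}
\item[(i)] If $u\preceq v$ and $u,v$ lie on opposite sides, then
$u\preceq t\preceq v$ for a shared $t$.
\item[(ii)] If $w\preceq u$, $w\preceq v$ and $u\sqcap v\in U$, then
$w\preceq u\sqcap v$.
\item[(iii)] If $u\preceq v$ and $f(u),f(v)\in U$, then
$f(u)\preceq f(v)$.
\end{enumerate}
Property (i) holds because a chain of pure atoms can change sides only at
a shared term. Properties (ii) and (iii) are immediate if the two terms in
the conclusion lie on one side. Otherwise we apply (i). In (ii) it gives
shared $s,t$ with $w\preceq s\preceq u$ and $w\preceq t\preceq v$. Then
$w\preceq s\sqcap t\preceq u\sqcap v$, since both inequalities are pure
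and entailed. In (iii) it gives a shared $t$ with $u\preceq t\preceq v$.
Here $f$ is shared, so $f(u)\preceq f(t)\preceq f(v)$ for the same reason.

Write $\down$ for downward closure under $\preceq$. Let $S$ be the
semilattice of all subsets of $U$ under intersection, with
\[
c_S=\down c,\qquad f_S(X)=\down\{f(u)\mid u\in X,\ f(u)\in U\}
\]
for the constants $c$ of $A\wedge B$ and for $f\in\Sigma$. By (ii) and
(iii), $\down u\cap\down v=\down(u\sqcap v)$ and
$f_S(\down u)=\down f(u)$ whenever the terms on the right are in $U$. So
every $u\in U$ has value $\down u$ in $S$. Hence $S$ satisfies
$A\wedge B$, whose atoms are pure and entailed.

Each $f_S$ is monotone. For an axiom $f(x)\leq g(x)$, the symbols $f,g$
are linked. So if $f(u)\in U$, then $g(u)$ lies on the same side and
$f(u)\preceq g(u)$. Thus $f_S(X)\subseteq g_S(X)$. For an axiom
$f(g(x))\leq h(x)$, let $w\in f_S(g_S(X))$. Then $w\preceq f(v)$ and
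$v\preceq g(u)$ for some $v$ and some $u\in X$. Since $f,g,h$ are linked,
$f(g(u))$ and $h(u)$ lie on the side of $g(u)$. By (iii) and the axiom,
\[
w\preceq f(v)\preceq f(g(u))\preceq h(u),
\]
so $w\in h_S(X)$.

Thus $S$ is a model of $\T$ and of $A\wedge B$. It follows that
$\down a\subseteq\down b$. So $a\preceq b$, and (i) gives an intermediate
term. \QED

\smallskip\noindent
The case $\Sigma=\emptyset$ is $\leq$-interpolation for ${\sf SLat}$
\cite[Lemma~9]{PST}.

\section{Applications to ${\cal EL}$ and ${\cal EL}^+$-Subsumption}
\label{el}

As in \cite{PST}, concepts are built from concept names by $\sqcap$ and
existential restrictions $\exists r.C$. An ${\cal EL}^+$ CBox is a finite
set of concept inclusions and of role inclusions $r\sqsubseteq s$ or
$r_1\circ r_2\sqsubseteq s$. In ${\cal EL}$ there are no role inclusions.
A concept $C$ becomes a ground term $\overline C$ if we read concept names
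as constants and $\exists r$ as a unary symbol $f_r\in\Sigma$. Role
inclusions become axioms $f_r(x)\leq f_s(x)$ and
$f_{r_1}(f_{r_2}(x))\leq f_s(x)$.

We use the algebraic semantics of \cite{SSaiml}: a CBox entails
$C\sqsubseteq D$ if and only if its translated concept inclusions entail
$\overline C\leq\overline D$ in ${\sf SLat}\cup{\sf Mon}_\Sigma\cup\K$,
where $\K$ translates its role inclusions.

Given CBoxes ${\cal C}_A,{\cal C}_B$ and concepts $C,D$, a concept name is
shared if it occurs both in $({\cal C}_A,C)$ and in $({\cal C}_B,D)$. A
role is shared if the role inclusions of ${\cal C}_A\cup{\cal C}_B$ link
it to a role of each of these pairs.

\begin{cor}
If ${\cal C}_A\cup{\cal C}_B\models C\sqsubseteq D$, then there is a
concept $I$ over the shared names and roles such that
${\cal C}_A\cup{\cal C}_B$ entails $C\sqsubseteq I$ and $I\sqsubseteq D$.
\end{cor}
{\em Proof:} Let $A$ consist of the translated concept inclusions of
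${\cal C}_A$ and $a\approx\overline C$. Let $B$ consist of those of
${\cal C}_B$ and $b\approx\overline D$, where $a,b$ are new. Apply
Theorem~\ref{slo} to $a\leq b$ and read the intermediate term as a
concept. \QED

\section{Conclusions and future work}
\label{conclusions}

The transfer theorem of \cite{PST} reduces to one fact: the pure
consequences of $A\wedge B$ already entail $a\R b$ in the base theory.
Convexity lets us check this in a single model. For semilattices with
operators, the pure consequences give a model of the full theory directly.
Example~\ref{ex-mix} shows that some restriction on $\Psi$ is needed, but
it uses binary symbols. We leave open how far {\bf A6} can be weakened
when all extension symbols are unary.

\end{document}
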